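# Which continuous-time processes are autoregressive Hilbertian? A characterization, with prediction and testing at the parametric rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional time series are often built by cutting one continuous record into consecutive curves, which are then modelled as an autoregressive Hilbertian (ARH) process. We determine when this model is true. In $L^2$ it fails for every nondeterministic stationary process and every nondegenerate Itô process: the best forecast of the next curve is never a bounded linear, or even Lipschitz, function of the last one. Once a Dirac mass is added at the endpoint, the stationary processes with an ARH($z$) representation are exactly the solutions of an explicit class of linear stochastic delay equations. Among scalar diffusions these are the ones with affine drift, and only the Ornstein–Uhlenbeck process has independent innovations. We then show that the prediction operator, although unbounded on $L^2$, can be estimated from $n$ curves with risk $O(1/n)$. This holds uniformly over Gaussian and Lévy-driven processes whose spectral density is comparable to a power law, with no smoothness assumption. It yields tests of the order and of the Ornstein–Uhlenbeck form with finite-sample level and separation $n^{-1/2}$.

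*Keywords:* Diffusion models; Functional time series; Ornstein–Uhlenbeck process; Specification test; Stochastic delay equations; Unbounded prediction operator.

## 1 Introduction

Intra-day records have made it routine to cut a signal $\xi$ into curves $\mathcal X_n(t)=\xi_{nh+t}$, $t\in[0,h]$, and to regress each curve on its predecessors. This was the purpose for which Bosq (1991) introduced ARH processes. Our contribution is threefold. We show that the standard form of the model does not hold for such curves. We identify all the stationary processes for which its usual modification holds. Finally, we give a method of prediction and testing that does not need the model.

Representations of continuous-time processes as functional autoregressions are known for particular examples, notably the Ornstein–Uhlenbeck (OU) process and some other linear stochastic differential equations (Bosq, 1996, 2000; Pumo, 1998; Álvarez-Liébana, Bosq and Ruiz-Medina, 2016). These examples use spaces in which the value at the endpoint is a continuous functional. Mas and Pumo (2009) single out as a major issue the general relation between functional autoregressions and diffusions or stochastic differential equations.

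The question also arises in goodness-of-fit. Álvarez-Liébana et al. (2022), our starting point, test the ARH($z$) hypothesis with Hilbert–Schmidt operators on $L^2$. They then test the OU model in two stages, in $L^2$ with a mass at the endpoint. They propose to extend this to any other diffusion that has an ARH($z$) representation, and to Hilbertian moving averages. Order and specification tests are also given by Kokoszka and Reimherr (2013) and by Cui, Dette and Zhou (2026). To our knowledge, it has not been determined which continuous-time processes satisfy these null hypotheses.

Estimating the autocorrelation operator is treated in this literature as an ill-posed problem (Bosq, 2000; Mas, 2007). For general functional autoregressions, Mas and Roche (2026) obtain minimax prediction rates that depend on the decay of the eigenvalues and on the regularity of the operator. Without further structure, conditional independence of Gaussian curves, of which an order hypothesis is an instance, admits no uniformly valid test with power (Lundborg, Shah and Peters, 2022).

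Our main results are the following.

1. For a nondeterministic stationary process, no autoregressive, ARMA or Lipschitz regression model holds on $L^2[0,h]$, and the Yule–Walker equation has no bounded solution. Similar statements hold without stationarity (Theorem 1).
2. With a mass at the endpoint, ARH($z$) is equivalent to a linear stochastic delay equation with memory $zh$ (Theorem 2). This settles the question above for scalar stationary processes in that space, and shows that the two-stage approach reaches no diffusion with nonlinear drift (Corollary 2).
3. If the shift invariance of $\xi$ is used, forecasting a whole curve has parametric risk, even when the operator is unbounded (Theorem 3).

Several classical ideas lie behind these results. The endpoint space is the product space of the theory of delay equations, and Theorem 2 is a stochastic relative of the characterizations of delay semigroups by Delfour (1980) and Burns, Herdman and Stech (1983). Levinson and McKean (1964) related finite memory to reciprocal spectral densities of exponential type; see also Dym and McKean (1976). That theory does not address boundedness of the predictor in a prescribed norm. Prediction with an unknown covariance was studied in discrete time by Espinasse, Gamboa and Loubes (2010). Reiß (2002) found nonparametric rates for the kernel of a delay equation, which is a harder target than the forecast.

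Section 2 fixes the notation. Section 3 treats $L^2$, and Section 4 gives the characterization and its consequences for diffusions. Section 5 deals with prediction and testing, and Section 6 concludes. All proofs are in the Supplementary Material at the end.

## 2 Background: sliced processes and functional time series

### 2.1 Segments and predictors

Throughout, $\xi=(\xi_t)_{t\in\mathbb R}$ is measurable and mean-square continuous, with finite second moments. It is real-valued, except in Section 3, where it may take values in any separable Hilbert space. Its segments are $\mathcal X_n=\xi_{nh+\cdot}$, for a fixed $h>0$.

Let $\lambda$ be Lebesgue measure on $[0,h]$. For a finite measure $\nu\ge\lambda$, put $\mathbb H_\nu=L^2([0,h],\nu)$. The two main cases are
$$L^2=\mathbb H_\lambda,\qquad \mathbb H=\mathbb H_{\lambda+\delta_h}\cong L^2\oplus\mathbb R .$$
We call $\mathbb H$ the *endpoint space*.

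For an interval $I$, let $P_I$ denote best prediction from $\{\xi_t:t\in I\}$, in one of two senses.

- In the *linear sense*, $P_I$ is the orthogonal projection onto the closed linear span of the constants and the coordinates of these variables.
- In the *conditional sense*, $P_I$ is the conditional expectation given them.

In both cases $P_I$ acts on curves pointwise and commutes with bounded operators. Write $v(I,t)=E\|\xi_t-P_I\xi_t\|^2$.

"Stationary" means weakly stationary in the linear sense and strictly stationary in the conditional sense. A stationary process is *nondeterministic* if $v((-\infty,0],h)>0$. This condition does not depend on $h$.

### 2.2 Autoregressive Hilbertian processes

A centred stationary process $\xi$ is called *ARH($z$) in $\mathbb H_\nu$* if
$$\mathcal X_n=\sum_{r=1}^z\Gamma_r\mathcal X_{n-r}+\mathcal E_n,\qquad n\in\mathbb Z,\tag{1}$$
under the usual condition below.

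**Assumption 1.** The $\Gamma_r$ are bounded on $\mathbb H_\nu$, their companion operator $\overline\Gamma$ on $\mathbb H_\nu^z$ has spectral radius less than one, and the $\mathcal E_n$ are centred and uncorrelated.

The representation is *strong* if the $\mathcal E_n$ are independent and identically distributed. Iterating (1) expresses $\mathcal X_n$ as a convergent series in $\mathcal E_n,\mathcal E_{n-1},\dots$. Hence $\mathcal E_n$ is the linear prediction error, and $\xi$ is purely nondeterministic in the linear sense. In particular its spectral measure is absolutely continuous.

## 3 No autoregressive representation in $L^2$

Fix a memory $\ell\in[h,\infty]$ and a cut time $c$. Put
$$X=\xi_{c-h+\cdot},\qquad Y=\xi_{c+\cdot},\qquad I_\varepsilon=[c-\ell,c-\varepsilon],\qquad \varrho(\varepsilon)=\sup_{c-\varepsilon\le t\le c}E\|\xi_t-\xi_{c-\varepsilon}\|^2 .$$
By mean-square continuity, $\varrho(\varepsilon)\to0$ as $\varepsilon\to0$.

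We say that the cut is *regular in $\mathbb H_\nu$* if $P_{I_0}Y=m(X)$ for a map $m:\mathbb H_\nu\to L^2$ that is Lipschitz with a nonrandom constant $\Lambda$. The map may depend on the older data.

- In the linear sense, $m(x)=\Gamma x+U$, with $\Gamma$ bounded and $U=P_{I_h}U$.
- In the conditional sense, $m$ may depend in any measurable way on $\{\xi_t:t\in I_h\}$.

**Theorem 1.** *The following statements hold in either sense.*

*(i) If $\xi$ is stationary and nondeterministic, no cut is regular in $L^2$. More precisely, regularity in $\mathbb H_\nu$ implies*
$$0<v([-\ell,0],h)\le\Lambda^2\,\liminf_{\varepsilon\to0}\ \nu((h-\varepsilon,h])\,\frac{\varrho(\varepsilon)}{\varepsilon}.\tag{2}$$

*(ii) Suppose that $d\xi_t=\beta_t\,dt+dM_t$ near $c$, where $M$ is a martingale for a filtration to which $\xi$ is adapted. Suppose that, near $c$, $E\|\beta_t\|^2$ is bounded and $E\|M_t-M_s\|^2/(t-s)$ is bounded away from $0$ and $\infty$. Then the cut $c$ is not regular in $L^2$.*

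*(iii) Let $\xi$ be arbitrary and $\ell=\infty$. Define measures by*
$$\mu_t([s,s'))=v((-\infty,s],t)-v((-\infty,s'],t),\qquad \mu(B)=\int\mu_t(B\cap[t-h,t))\,dt .$$
*The cuts that are regular in $L^2$ form a null set for the non-atomic part of $\mu$.*

The number $\mu(B)$ measures how much the observations made during $B$ improve forecasts at horizons up to $h$. So (iii) says that, apart from news released at fixed instants, a regular cut can essentially be placed only where no information arrives. Part (ii) covers seasonal and path-dependent coefficients.

**Corollary 1.** *Let $\xi$ be stationary and nondeterministic, in the linear sense for (a) and (b) and in the conditional sense for (c). Regard its segments as elements of $L^2$.*

*(a) They satisfy no autoregressive, moving-average or ARMA equation, of finite or infinite order, with bounded operators and driven by their innovations.*

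*(b) If $C$ and $D$ are their covariance and lag-one cross-covariance operators, the equation $\Gamma C=D$ has no bounded solution.*

*(c) The regression $x\mapsto E[\mathcal X_1\mid\mathcal X_0=x]$ has no Lipschitz version.*

**Remark 1.** If $\varrho(\varepsilon)=O(\varepsilon)$, as for diffusions, (2) forces $\nu(\{h\})>0$. Thus the Dirac mass in Bosq's OU example cannot be replaced by any integrable weight. If $\varrho(\varepsilon)=o(\varepsilon)$, as for differentiable processes, no $\nu$ works. Applying Theorem 1 to $(\xi,\xi',\dots,\xi^{(p)})$ also rules out the Sobolev spaces $W^{p,2}$.

**Remark 2.** The failure is quantitative. For a stationary nondeterministic process with $\varrho(\varepsilon)=O(\varepsilon)$, every $\Lambda$-Lipschitz forecast on $L^2$ has excess risk at least a constant times $(1+\Lambda)^{-2}$. The theorem does not exclude ARH models for curves that restart at each cut, such as cumulative intra-day returns.

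## 4 Stochastic differential equations: the ARH processes in the endpoint space

### 4.1 Linear delay equations

For real numbers $\kappa,c_1,\dots,c_{z-1}$ and a kernel $k\in L^2[0,zh]$, consider
$$d\Big(\xi_t-\sum_{j=1}^{z-1}c_j\xi_{t-jh}-\int_0^{zh}k(u)\xi_{t-u}\,du\Big)=-\kappa\,\xi_t\,dt+dM_t .\tag{3}$$
Here $M$ has orthogonal increments, with $E(M_t-M_s)^2=\sigma^2|t-s|$ and $\sigma>0$. Put
$$A(\zeta)=1-\sum_{j=1}^{z-1}c_j\zeta^j,\qquad \Delta(s)=\kappa+s\Big(A(e^{-sh})-\int_0^{zh}e^{-su}k(u)\,du\Big).$$
We call (3) *stable* if $A(\zeta)\ne0$ for $|\zeta|\le1$ and $\Delta(s)\ne0$ for $\operatorname{Re}s\ge0$.

Every retarded equation $d\xi_t=\int\xi_{t-u}\,\beta(du)\,dt+dM_t$, with $\beta$ a finite signed measure on $[0,zh]$, has this form with all $c_j=0$. This follows from identity (S5) below.

**Theorem 2.** *Let $\xi$ be real, centred, weakly stationary and not identically zero. Fix $h>0$ and $z\ge1$.*

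*(i) The process $\xi$ is ARH($z$) in $\mathbb H$ if and only if it solves a stable equation (3).*

*(ii) The operators $\Gamma_r$ are then unique. They are all compact if and only if $c_1=\dots=c_{z-1}=0$, and in that case they are Hilbert–Schmidt.*

*(iii) The process $\xi$ is ARH($z$) in $\mathbb H$ with compact operators if and only if it has a spectral density*
$$f(\omega)=\frac{\sigma^2}{2\pi S(\omega)},\qquad S(\omega)=\kappa^2+\omega^2\Big(1-\int_0^{zh}q(u)\cos(\omega u)\,du\Big),\tag{4}$$
*where $\kappa,\sigma>0$, $q\in L^2[0,zh]$ is real, and $S>0$ on $\mathbb R$.*

*(iv) Suppose that (i) holds and $\xi$ is strictly stationary. The $\mathcal E_n$ are martingale differences if and only if $M$ is a martingale, both for the filtration of $\xi$. The representation is strong if and only if $M$ is a Lévy process. In particular, a strong ARH process with continuous paths is Gaussian.*

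The hypothesis in (i) concerns a single segment length and assumes no semimartingale structure. For $z=1$, part (ii) shows that a bounded autocorrelation operator is automatically Hilbert–Schmidt. In general the operators are determined by finitely many numbers and one function of a single variable.

### 4.2 Diffusion models

Let $\xi$ be a stationary solution of
$$d\xi_t=m(\xi_t)\,dt+\sigma(\xi_t)\,dW_t$$
that stays in an open interval on which $m$ and $\sigma>0$ are continuous. Assume that $E\xi_0^2+E\sigma^2(\xi_0)<\infty$.

**Corollary 2.** *For any $h$ and $z$, the process $\xi-E\xi_0$ is ARH($z$) in $\mathbb H$ if and only if $m$ is affine. In that case it is ARH(1), with $\Gamma_1x(t)=e^{-\kappa t}x(h)$ for some $\kappa>0$. The representation is strong if and only if, in addition, $\sigma$ is constant.*

Within this class of diffusions, the conditional mean restrictions behind the two stages of Álvarez-Liébana et al. (2022) are therefore equivalent. Both say that the drift is affine, and both hold for the Cox–Ingersoll–Ross model. Raising the order gains nothing, since a diffusion with nonlinear drift is ARH of no order.

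## 5 Prediction and specification tests at the parametric rate

### 5.1 A sliding-window estimator

By Section 3, a theory of prediction for sliced processes has to allow unbounded operators. We replace Assumption 1 by the following condition.

**Assumption 2.** We have $\xi_t=\int g(t-u)\,dM_u$, where $g\in L^2(\mathbb R)$ and $M$ is a centred Lévy process with $EM_1^2=1$ and fourth cumulant at most $m_4$. For some $\alpha>1/2$ and $0<a\le b$, the spectral density satisfies
$$af_0\le f\le bf_0,\qquad f_0(\omega)=(1+\omega^2)^{-\alpha}.$$

No continuity of $f$, finite memory or mixing is required. Gaussian processes with such a density have $m_4=0$. By the proof of Theorem 2, every strictly stationary strong ARH process in $\mathbb H$ with $E\xi_0^4<\infty$ satisfies Assumption 2 with $\alpha=1$.

Let $\ell<\infty$, and let $J\subset[0,\ell]$ be a set of lags. It may be a grid or the whole window. Let $\mathcal W$ be the closure in $L^2(f_0\,d\omega)$ of the real span of $\{e^{-i\omega u}:u\in J\}$, with norm $|\cdot|$.

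Write $\xi_s=\int e^{i\omega s}Z(d\omega)$. For $x\in L^2(f_0\,d\omega)$ with $x(-\omega)=\overline{x(\omega)}$, the filtered process is $\xi^x_s=\int x(\omega)e^{i\omega s}Z(d\omega)$. The best linear predictor of $\xi_t$ from $\{\xi_{-u}:u\in J\}$ is $\xi_0^{\theta_t}$ for a unique $\theta_t\in\mathcal W$. The family $\theta=(\theta_t)_{0\le t\le h}$ is the prediction operator.

**Algorithm 1.** Observe $\xi$ on $[-\ell,T+h]$, where $T=nh$.

1. By Gram–Schmidt, construct an orthonormal basis $(e_j)$ of $\mathcal W$ consisting of finite combinations of the exponentials. Each $\xi^{e_j}_s$ is then a finite combination of observations.
2. Compute
$$\widehat\Sigma_{ij}=\frac1T\int_0^T\xi_s^{e_i}\xi_s^{e_j}\,ds,\qquad \widehat\gamma_t=\sum_j\Big(\frac1T\int_0^T\xi_{s+t}\,\xi_s^{e_j}\,ds\Big)e_j .$$
3. Set $\widehat\theta_t=\psi(\widehat\Sigma)\widehat\gamma_t$, where $\psi(u)=u^{-1}\mathbf 1\{u\ge a/2\}$.

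For finite $J$ these are matrix operations. For infinite $J$, the matrix $\widehat\Sigma$ almost surely defines a nonnegative symmetric operator on the span of the $e_j$, and we use its Friedrichs extension. The threshold $a/2$ depends on neither $T$ nor $J$.

**Theorem 3.** *Under Assumption 2, for every $J\subset[0,\ell]$, $T>0$ and $t\in[0,h]$,*
$$E|\widehat\theta_t-\theta_t|^2\le\frac{4b^2(4\pi C_0+m_4)}{a^3}\,\frac{\operatorname{Var}\xi_0}{T}.\tag{5}$$
*The constant $C_0$ depends only on $\alpha$ and $\ell$, and $C_0\le C_\alpha(1+\ell)$. On an independent copy of $\xi$, the mean squared error of the fitted forecast exceeds that of the best linear forecast from the lags $J$ by at most $b$ times the right side of (5).*

The number of lags does not appear in (5). There is thus no trade-off between bias and variance, and one may take $J=[0,\ell]$. The order $1/T$ cannot be improved, as it is already the minimax order within the OU family.

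For ARH processes the constants $a$ and $b$ need not be known.

**Corollary 3.** *Let $\xi$ be a strictly stationary strong ARH($z$) process in $\mathbb H$, with compact operators and $E\xi_0^4<\infty$. Regress $\xi_{s+t}$ on $(\xi_{s-jzh/p})_{0\le j\le p}$ by ordinary least squares over $s\in[0,nh]$, with $\sqrt n=O(p)$ and $p=o(n)$. On an independent copy of $\xi$, the mean squared $\mathbb H$-distance between the fitted forecast and the conditional mean of the next curve is $O_P(1/n)$.*

### 5.2 Tests for the order and for the OU model

Put
$$d(\theta,\theta')^2=\int_0^h|\theta_t-\theta'_t|^2\,dt,\qquad B=4ha^{-3}b^3(4\pi C_0+m_4)\int f_0 .$$

**Corollary 4.** *Let $\Theta_0$ be any set of prediction operators, and let $\eta,\eta'\in(0,1)$. Reject $\mathcal H_0:\theta\in\Theta_0$ when $d(\widehat\theta,\Theta_0)^2>B/(\eta T)$. Under Assumption 2, this test has level at most $\eta$ for every $T$. Its power is at least $1-\eta'$ whenever*
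$$d(\theta,\Theta_0)>(\eta^{-1/2}+\eta'^{-1/2})\sqrt{B/T}.$$

Take $J=[0,\ell]$ with $\ell>zh$. If $\Theta_0$ consists of the predictors that use only lags up to $zh$, we obtain a test of the order that is uniformly valid and allows unbounded operators. If it consists of the predictors $e^{-\kappa t}\xi_0$, $\kappa>0$, we obtain a test of the OU form against all linear predictors from the window.

## 6 Conclusions and open research lines

For curves cut from a nondeterministic stationary record, the ARH hypothesis in $L^2$ is empty. In the endpoint space it describes exactly the stable equations (3). The continuous-time structure that causes this failure also makes the statistical problem easier, because every shift of the window is a further observation and the forecast becomes estimable at the parametric rate.

Some limitations remain. Theorem 3 needs stationarity in continuous time, and it evaluates the forecast on an independent copy. The tests of Corollary 4 are conservative and use the constants in Assumption 2. They concern the linear predictor, so they are not omnibus against nonlinear alternatives. We have not carried out a numerical study.

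Natural next steps are a bootstrap calibration, the characterization for vector-valued processes and for $C[0,h]$, and prediction rates under periodic stationarity.

## Supplementary Material

### S.1 Proofs for Section 3

**Proof of Theorem 1.** Suppose that the cut is regular in $\mathbb H_\nu$. Write $P_\varepsilon=P_{I_\varepsilon}$ for $0\le\varepsilon<h$.

The variable $m(P_\varepsilon X)$ lies in the range of $P_\varepsilon$. The closest element of this range to $P_0Y=m(X)$ is $P_\varepsilon Y$. Hence
$$E\|P_0Y-P_\varepsilon Y\|_{L^2}^2\le E\|m(X)-m(P_\varepsilon X)\|^2_{L^2}\le\Lambda^2E\|X-P_\varepsilon X\|^2_{\mathbb H_\nu}.$$
The curve $X-P_\varepsilon X$ vanishes on $[0,h-\varepsilon]$. Elsewhere its pointwise second moment is at most $\varrho(\varepsilon)$. Using Pythagoras' theorem on the left side, we obtain
$$N(\varepsilon):=\int_c^{c+h}\big[v(I_\varepsilon,t)-v(I_0,t)\big]dt\le\Lambda^2\,\nu((h-\varepsilon,h])\,\varrho(\varepsilon).\tag{S1}$$

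*(i)* The function $w(t)=v([-\ell,0],t)$ is continuous, with $w(0)=0$ and $w(h)\ge v((-\infty,0],h)>0$. Enlarging $I_\varepsilon$ to $[c-\varepsilon-\ell,c-\varepsilon]$ and using stationarity gives $v(I_\varepsilon,c+t)\ge w(t+\varepsilon)$. Also $v(I_0,c+t)=w(t)$. Therefore
$$N(\varepsilon)\ge\int_h^{h+\varepsilon}w-\int_0^\varepsilon w=\varepsilon\,w(h)+o(\varepsilon).$$
Together with (S1), this proves (2). For $\nu=\lambda$, the right side of (2) is zero.

*(ii)* Let $\|\cdot\|_2$ denote the root mean square. Choose $B_0,\sigma_0>0$ such that $\|\beta_t\|_2\le B_0$ and $\|M_t-M_s\|_2\ge\sigma_0\sqrt{t-s}$ near $c$. Martingale increments are orthogonal to the past, so for small $t\ge0$,
$$(P_0-P_\varepsilon)\xi_{c+t}=M_c-M_{c-\varepsilon}+(\mathrm{Id}-P_\varepsilon)\int_{c-\varepsilon}^c\beta_s\,ds+(P_0-P_\varepsilon)\int_c^{c+t}\beta_s\,ds .$$
Its norm is at least $\sigma_0\sqrt\varepsilon-B_0(\varepsilon+t)$. For small $\varepsilon$ and $t\le\sigma_0\sqrt\varepsilon/(4B_0)$, this is at least $\sigma_0\sqrt\varepsilon/2$. Thus $N(\varepsilon)$ is at least a positive constant times $\varepsilon^{3/2}$. But $\varrho(\varepsilon)=O(\varepsilon)$, so (S1) with $\nu=\lambda$ gives $N(\varepsilon)=O(\varepsilon^2)$, a contradiction.

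*(iii)* The function $s\mapsto v((-\infty,s],t)$ is nonincreasing, and it is left-continuous by mean-square continuity. So $\mu_t$ is well defined, and $\mu$ is locally finite. At a regular cut, (S1) gives
$$\mu([c-\varepsilon,c))\le N(\varepsilon)+\int_{c-\varepsilon}^cv(I_\varepsilon,t)\,dt\le(1+\Lambda^2)\,\varepsilon\varrho(\varepsilon)=o(\varepsilon).$$

Let $\mu^{c}$ be the non-atomic part of $\mu$. Let $A_{\eta,j}$ be the set of $s$ such that $\mu([s-\varepsilon,s))\le\eta\varepsilon$ for all $\varepsilon\le1/j$. Take an interval $G$ of length at most $1/j$. Approaching $\sup(A_{\eta,j}\cap G)$ from within that set shows that it lies in an interval of $\mu^c$-measure at most $\eta|G|$.

By subdivision, the outer $\mu^c$-measure of $A_{\eta,j}\cap G$ is at most $\eta|G|$ for every bounded interval $G$. As $j\to\infty$, these sets increase and cover the regular cuts in $G$. Now let $\eta\to0$. ∎

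**Proof of Corollary 1.** In (a), the linear predictor of $\mathcal X_n$ is a bounded operator applied to $\mathcal X_{n-1}$ and $\mathcal E_{n-1}$, plus older terms. Since $\mathcal E_{n-1}$ equals $\mathcal X_{n-1}$ minus older terms, the cut would be regular with $\ell=\infty$. In (b), a bounded solution would give the linear predictor for $\ell=h$. Part (c) is the conditional case with $\ell=h$. ∎

**Proof of Remark 2.** Let $m$ be $\Lambda$-Lipschitz. Applying $\mathrm{Id}-P_\varepsilon$ to $P_0Y-m(X)$ gives, for small $\varepsilon$,
$$\|P_0Y-m(X)\|_2\ge(\varepsilon w(h)/2)^{1/2}-\Lambda(\varepsilon\varrho(\varepsilon))^{1/2}.$$
Take $\varepsilon$ to be a small multiple of $(1+\Lambda)^{-2}$. ∎

### S.2 Proof of Theorem 2

Put $\ell=zh$, $P_s=P_{(-\infty,s]}$ in the linear sense, and $\overline{\mathcal X}_n=(\mathcal X_n,\dots,\mathcal X_{n-z+1})$. Write
$$\mathcal Dx(t)=x(t)-\sum_{j=1}^{z-1}c_jx(t-jh)-\int_0^\ell k(u)x(t-u)\,du .$$
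Equation (3) says that
$$M_t-M_s=\mathcal D\xi(t)-\mathcal D\xi(s)+\kappa\int_s^t\xi_u\,du=\int\frac{e^{i\omega t}-e^{i\omega s}}{i\omega}\,\Delta(i\omega)\,Z(d\omega).$$
Let $F$ be the spectral measure of $\xi$. The process $M$ defined by this formula has orthogonal increments of variance $\sigma^2|t-s|$ if and only if
$$|\Delta(i\omega)|^2F(d\omega)=\frac{\sigma^2}{2\pi}\,d\omega.\tag{S2}$$

**Step 1: solving the equation over one segment.** For $t\in[0,h]$, the relation $\mathcal Dx(t)-\mathcal Dx(0)+\kappa\int_0^tx=y(t)$ can be written as $(\mathrm{Id}-V)x=Hx+y$, where
$$Vx(t)=\int_0^t(k(t-u)-\kappa)x(u)\,du,$$
$$Hx(t)=\mathcal Dx(0)+\sum_{j=1}^{z-1}c_jx(t-jh)+\int_0^{\ell-t}k(t+u)x(-u)\,du .$$
The Volterra operator $V$ is Hilbert–Schmidt on $\mathbb H$, and $\mathrm{Id}-V$ is invertible.

The map $H$ depends only on the $z$ past segments and is bounded from $\mathbb H^z$ to $\mathbb H$. Its first term has rank one, and its last term is Hilbert–Schmidt. Put $\Gamma^\circ=(\mathrm{Id}-V)^{-1}H$. Any solution of (3) satisfies
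$$\mathcal X_n=\Gamma^\circ\overline{\mathcal X}_{n-1}+(\mathrm{Id}-V)^{-1}(M_{nh+\cdot}-M_{nh}),\tag{S3}$$
and
$$\Gamma^\circ=(c_1\mathrm{Id},\dots,c_{z-1}\mathrm{Id},0)+\text{a Hilbert–Schmidt operator}.\tag{S4}$$

By (S4), the companion operator of $\Gamma^\circ$ is a compact perturbation of one with scalar entries. Its essential spectrum consists of $0$ and the reciprocals of the zeros of $A$. By the analytic Fredholm theorem, the rest of its spectrum consists of isolated eigenvalues of finite multiplicity.

**Step 2: uniqueness.** Suppose that $F$ is absolutely continuous. A continuous linear functional of $\overline{\mathcal X}_{-1}$ has the form $\int\xi_{-u}\,\beta(du)$. Here $\beta$ consists of an $L^2$ density on $[0,\ell]$ and atoms at $0,h,\dots,(z-1)h$.

If this variable vanishes almost surely, the entire function $\int e^{-i\omega u}\beta(du)$ vanishes on a set of positive Lebesgue measure. So $\beta=0$. Hence a bounded operator on $\mathbb H^z$ is determined by its value at $\overline{\mathcal X}_{-1}$.

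**Step 3: an ARH process solves (3).** By (1) and stationarity, there are $a_0,\dots,a_{z-1}\in L^2$ and a bounded operator $G:L^2[0,\ell]\to L^2$ such that, for every real $s$,
$$P_s\xi_{s+\cdot}=\sum_{j=0}^{z-1}a_j(\cdot)\,\xi_{s-jh}+G(\xi_{s-\cdot})\quad\text{in }L^2 .$$
If $a_0$ were zero, the cut would be regular in $L^2$, because $\xi_{s-jh}$ belongs to the older data for $j\ge1$. This contradicts Theorem 1(i). So there is $\phi\in C_c^\infty(0,h)$ with $\langle a_0,\phi\rangle=1$.

For $\chi\in\{\phi,\phi'\}$, define
$$Y^\chi_s=P_s\int_0^h\chi(t)\xi_{s+t}\,dt=\sum_{j=0}^{z-1}\langle a_j,\chi\rangle\,\xi_{s-jh}+\int_0^\ell(G^*\chi)(u)\,\xi_{s-u}\,du .$$
For $r\ge s$ we have $P_sY^\phi_r=P_s\int\phi(u-r)\xi_u\,du$, whose derivative in $r$ is $-P_sY_r^{\phi'}$. Consequently
$$M_t=Y_t^\phi-Y_0^\phi+\int_0^tY_r^{\phi'}\,dr$$
satisfies $P_s(M_t-M_s)=0$ for $t\ge s$. Moreover $M_t-M_s$ lies in the range of $P_t$. Thus $M$ has stationary orthogonal increments.

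Write $Y_r^{\phi'}=\int\xi_{r-u}\,\beta(du)$, with $\beta$ a finite signed measure on $[0,\ell]$. By Fubini's theorem,
$$\int_0^t\!\!\int\xi_{r-u}\,\beta(du)\,dr=\beta([0,\ell])\int_0^t\xi_r\,dr-\int_0^\ell\beta((u,\ell])(\xi_{t-u}-\xi_{-u})\,du.\tag{S5}$$
This gives (3), with
$$\kappa=\beta([0,\ell]),\qquad c_j=-\langle a_j,\phi\rangle,\qquad k(u)=\beta((u,\ell])-G^*\phi(u).$$
The function $\Delta$ is entire, and $\Delta(s)/s\to1$ as $s\to+\infty$. Since $F$ is nonzero and absolutely continuous, (S2) shows that $\sigma>0$.

**Step 4: stability.** The increments of $M$ are orthogonal to the past. So (S3) and Step 2 give $(\Gamma_1,\dots,\Gamma_z)=\Gamma^\circ$.

Since $\overline\Gamma$ has spectral radius less than one, Step 1 shows that $A$ has no zero in the closed unit disc. If $\Delta(s_0)=0$, then $x(t)=e^{s_0t}$ solves the homogeneous equation. Its segments then form an eigenvector of $\overline\Gamma$ with eigenvalue $e^{s_0h}$. Hence $\operatorname{Re}s_0<0$.

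**Step 5: the converse.** Let $\xi$ solve a stable equation (3). On $\operatorname{Re}s\ge0$, the function $|A(e^{-sh})|$ is bounded below, and the Laplace transform of $k$ tends to zero as $|s|\to\infty$. Hence $|\Delta(s)|\asymp1+|s|$ there.

By (S2), $\xi$ has spectral density
$$f(\omega)=\frac{\sigma^2}{2\pi|\Delta(i\omega)|^2}\asymp(1+\omega^2)^{-1}.$$
By the Paley–Wiener theorem, $1/\Delta$ is the Laplace transform of some $g\in L^2(0,\infty)$. The spectral representation then gives $\xi_t=\int_{-\infty}^tg(t-u)\,dM_u$. So $\xi$ is purely nondeterministic, and the last term of (S3) is a white noise orthogonal to the past.

It remains to bound the spectral radius. Suppose that $\zeta$ belongs to the spectrum of the companion operator $\overline\Gamma$ and that $|\zeta|\ge1$. By Step 1 it is an isolated eigenvalue of finite multiplicity. So there is a nonzero complex functional $y$ with $y\circ\overline\Gamma=\zeta y$.

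Put $U_n=y(\overline{\mathcal X}_{n-1})$. Then $P_{-jh}U_0=\zeta^jU_{-j}$, which has norm $|\zeta|^j\|U_0\|_2$. Pure nondeterminism forces this norm to tend to zero. So $U_0=0$, contradicting Step 2. This proves (i). Part (ii) follows from Step 2 and (S4).

**Step 6: the spectral criterion.** Suppose that all $c_j=0$, and put $\widehat k(\omega)=\int e^{-i\omega u}k(u)\,du$. Then
$$|\Delta(i\omega)|^2=\kappa^2+\omega^2\Big(1-2\operatorname{Re}\widehat k+|\widehat k|^2+2\kappa\,\frac{\operatorname{Im}\widehat k}{\omega}\Big).$$
Each of the last three terms in the bracket is the cosine transform of a function in $L^2[0,\ell]$. Also $\kappa=\Delta(0)>0$, by stability. This gives (4).

For the converse we use the classical Wiener–Hopf factorization. If (4) holds, then $S(\omega)/(1+\omega^2)=1+\widehat w_0(\omega)>0$ for some $w_0\in L^1\cap L^2$. By the Wiener–Lévy theorem, $\log(1+\widehat w_0)=\widehat w$ for a real even $w\in L^1$. Moreover $w\in L^2$, since $|\widehat w|\le C|\widehat w_0|$. Define
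$$\Delta(s)=(1+s)\exp\int_0^\infty e^{-su}w(u)\,du .$$
This function has no zero in $\operatorname{Re}s\ge0$. It satisfies $|\Delta(i\omega)|^2=S(\omega)$ and $\Delta(0)=\kappa$. It is the Laplace transform of the distribution $\Xi=\delta_0'+\delta_0+r+r'$, for some $r\in L^1\cap L^2$ supported in $[0,\infty)$.

Now $\Delta(i\omega)=S(\omega)/\Delta(-i\omega)$. The numerator is the Fourier transform of a distribution supported in $[-\ell,\ell]$. The factor $1/\Delta(-i\omega)$ is the transform of an integrable function supported in $(-\infty,0]$. So $\Xi$ is supported in $[0,\ell]$.

The distribution $\Xi-\kappa\delta_0$ has integral zero. Its primitive is therefore $\delta_0-k$ for some $k\in L^2[0,\ell]$. Thus $\Delta$ has the form required in (3), with all $c_j=0$, and (S2) holds. This proves (iii).

**Step 7: the noise.** By (S3), $\mathcal E_n$ is an invertible linear image of $M_{nh+\cdot}-M_{nh}$. This gives both "if" statements in (iv).

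Conversely, suppose that $\mathcal E_0$ is conditionally centred given the past of $\xi$ at time $0$, or is independent of that past. The latter holds for a strong representation, by causality. By mean-square continuity, the same property holds for $M_t-M_0$ for each $t\in[0,h]$. Strict stationarity transfers it to every starting time. So $M$ is a martingale or a Lévy process, respectively.

Finally, if $\xi$ has continuous paths then so does $M$. A centred Lévy process with continuous paths is a Brownian motion, so $\xi$ is Gaussian. ∎

### S.3 Proof of Corollary 2

A stationary scalar diffusion of this kind is a reversible Markov process, and its law has full support. Put $\bar\xi=E\xi_0$. By the spectral theorem for the transition semigroup,
$$\operatorname{Cov}(\xi_0,\xi_t)=\int_{[0,\infty)} e^{-u|t|}\,\gamma(du),$$
where $\gamma$ is the spectral measure of the function $x-\bar\xi$.

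Suppose that $\xi-\bar\xi$ is ARH($z$). Then $\gamma(\{0\})=0$ and
$$\pi f(\omega)=G(\omega^2),\qquad G(w)=\int\frac{u}{u^2+w}\,\gamma(du).$$
By (S2), $1/f(\omega)$ is a constant multiple of the even entire function $\Delta(i\omega)\Delta(-i\omega)$. So $1/G$ extends to an entire function that is real on the real axis.

This function maps the upper half-plane into itself. By the Nevanlinna representation it is affine. By Stieltjes inversion, $\gamma$ is then concentrated at a single point $\kappa>0$.

It follows that $E[\xi_t-\bar\xi\mid\xi_0]=e^{-\kappa t}(\xi_0-\bar\xi)$. Hence $\xi_t+\kappa\int_0^t(\xi_s-\bar\xi)\,ds$ is a martingale. Uniqueness of the semimartingale decomposition gives $m(x)=-\kappa(x-\bar\xi)$.

Conversely, let $m$ be affine with slope $-\kappa$. The process $M=\int\sigma(\xi)\,dW$ is a square-integrable martingale. Stationarity gives $m(\bar\xi)=0$ and $2\kappa\operatorname{Var}\xi_0=E\sigma^2(\xi_0)>0$. So $\xi-\bar\xi$ solves a stable equation (3) with $k=0$ and all $c_j=0$, and Step 1 gives the stated operator.

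By Theorem 2(iv), the representation is strong exactly when $M$ is a Brownian motion. Its quadratic variation is $\int\sigma^2(\xi_s)\,ds$, so this happens exactly when $\sigma$ is constant. ∎

### S.4 Proofs for Section 5

The first lemma is an inequality of Plancherel–Pólya type.

**Lemma 1.** *We have $f_0(\omega)\sum_j|e_j(\omega)|^2\le C_0$ for all $\omega$, where $C_0$ depends only on $\alpha$ and $\ell$, and $C_0\le C_\alpha(1+\ell)$.*

*Proof.* Let $\chi$ be the convolution of $\mathbf 1_{[-1,\ell+1]}$ with a fixed smooth probability density supported in $[-1,1]$. Then $\chi=1$ on $[0,\ell]$. Write $\chi(u)=\int\varphi(y)e^{iyu}\,dy$.

Every finite complex combination $e$ of the functions $e^{-i\omega u}$, $u\in[0,\ell]$, satisfies $e=\varphi*e$. Also $f_0(\omega)/f_0(\omega-y)\le2^\alpha(1+y^2)^\alpha$. The Cauchy–Schwarz inequality therefore gives
$$f_0(\omega)|e(\omega)|^2\le C_0\int|e|^2f_0,\qquad C_0=2^\alpha\int|\varphi(y)|^2(1+y^2)^\alpha\,dy .$$
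The transform of the smooth density decreases rapidly, so Plancherel's theorem gives $C_0\le C_\alpha(1+\ell)$. Apply the inequality to $e=\sum_{j\le p}\overline{e_j(\omega)}\,e_j$ and let $p\to\infty$. ∎

**Lemma 2.** *Put $K^2=b^2(4\pi C_0+m_4)$. For every $x\in L^2(f_0\,d\omega)$ with $x(-\omega)=\overline{x(\omega)}$,*
$$\sum_j\operatorname{Var}\Big(\frac1T\int_0^T\xi_s^x\,\xi_s^{e_j}\,ds\Big)\le\frac{K^2|x|^2}{T}.$$

*Proof.* Write $\xi^x_s=\int g_x(s-u)\,dM_u$, so that $\|g_x\|_{L^2}^2\le b|x|^2$. Put $d_T(y)=\int_0^Te^{isy}\,ds$.

The covariance of two products is the sum of two pairings and a fourth cumulant. In spectral form, the second pairing is at most the first in absolute value, by the inequality $2|AB|\le|A|^2+|B|^2$ and symmetry. Thus $T^2$ times the $j$th variance is at most
$$2\iint|d_T(\omega+\omega')|^2|x(\omega)|^2|e_j(\omega')|^2f(\omega)f(\omega')\,d\omega\,d\omega'+m_4\int\Big(\int_0^Tg_x(s-u)g_{e_j}(s-u)\,ds\Big)^2du .$$
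This holds first for bounded kernels. It extends to all $L^2$ kernels by Fatou's lemma, because both terms are continuous functions of the kernels in $L^2$.

Sum over $j$. By Lemma 1 and $\int|d_T|^2=2\pi T$, the first terms add up to at most $4\pi b^2C_0T|x|^2$.

For the second terms, note that $\|\sum_jy_jg_{e_j}\|_{L^2}^2\le b\sum_jy_j^2$. By duality, $\sum_j\langle\phi,g_{e_j}\rangle^2\le b\|\phi\|^2_{L^2}$ for every $\phi$. Take $\phi=g_x\mathbf 1_{[-u,T-u]}$ and integrate over $u$. The second terms add up to at most $m_4bT\|g_x\|^2_{L^2}\le m_4b^2T|x|^2$. ∎

**Proof of Theorem 3.** Define $\Sigma$ on $\mathcal W$ by $\langle\Sigma x,y\rangle=E\xi_0^x\xi_0^y$. Then $a\,\mathrm{Id}\le\Sigma\le b\,\mathrm{Id}$.

*The estimator is well defined.* By Lemma 2, the vector $\widehat\gamma_t$ and the columns of $\widehat\Sigma$ are almost surely square summable. The Friedrichs resolvent $(\widehat\Sigma+\mathrm{Id})^{-1}$ is the strong limit of the inverses of the finite sections. So bounded Borel functions of $\widehat\Sigma$ are measurable.

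Fix a nonrandom $x\in\mathcal W$ and approximate it by finite combinations of the $e_j$. Lemma 2 and the closedness of $\widehat\Sigma$ show that $x$ lies almost surely in its domain. The coordinates of $\widehat\Sigma x$ are $T^{-1}\int_0^T\xi^x_s\xi^{e_j}_s\,ds$, and
$$E|(\widehat\Sigma-\Sigma)x|^2\le K^2|x|^2/T.\tag{S6}$$

*Decomposition of the error.* Put $x_t=e^{i\omega t}-\theta_t$. The variable $\xi_0^{x_t}$ is the prediction error, so it is uncorrelated with every $\xi_0^{e_j}$. By Lemma 2, the vector $\widehat r_t=\widehat\gamma_t-\widehat\Sigma\theta_t$ satisfies
$$E|\widehat r_t|^2\le K^2|x_t|^2/T .$$
Let $Q$ be the spectral projection of $\widehat\Sigma$ on $[0,a/2)$. Then
$$\widehat\theta_t-\theta_t=\psi(\widehat\Sigma)\widehat r_t-Q\theta_t .$$
The two terms are orthogonal, and the first has norm at most $2|\widehat r_t|/a$.

*The discarded part.* We use an argument in the spirit of Davis and Kahan (1970), applied to one fixed vector at a time. For nonrandom $y\in\mathcal W$,
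$$Qy=Q\widehat\Sigma\Sigma^{-1}y-Q(\widehat\Sigma-\Sigma)\Sigma^{-1}y,$$
and so
$$|Qy|\le\frac a2\,|Q\Sigma^{-1}y|+|(\widehat\Sigma-\Sigma)\Sigma^{-1}y| .$$
Put $\tau=\sup_{|y|\le1}(E|Qy|^2)^{1/2}$, which is at most $1$. Since $\|\Sigma^{-1}\|\le1/a$, the last inequality and (S6) give
$$\tau\le\frac\tau2+\frac{K}{a\sqrt T}.$$
Hence $\tau\le2K/(a\sqrt T)$.

Combining the two bounds yields
$$E|\widehat\theta_t-\theta_t|^2\le\frac{4K^2}{a^2T}\big(|x_t|^2+|\theta_t|^2\big).$$
Moreover
$$a(|x_t|^2+|\theta_t|^2)\le\operatorname{Var}\xi_0^{x_t}+\operatorname{Var}\xi_0^{\theta_t}=\operatorname{Var}\xi_0 ,$$
which proves (5). On an independent copy, the excess error equals $E\langle\Sigma(\widehat\theta_t-\theta_t),\widehat\theta_t-\theta_t\rangle$, and $\Sigma\le b\,\mathrm{Id}$. ∎

**Sharpness.** Let $\alpha=1$, $a<b$, $0\in J$ and $t>0$. Consider the two Gaussian OU processes with $\sigma^2=\pi(a+b)$ and $\kappa\in\{1,1+T^{-1/2}\}$. For large $T$, both satisfy Assumption 2. By Girsanov's theorem, the Kullback–Leibler divergence between the laws of their records stays bounded. Their predictors $e^{-\kappa t}\xi_0$ differ by order $T^{-1/2}$. Le Cam's two-point bound gives a minimax risk of order at least $1/T$.

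**Proof of Corollary 3.** By Theorem 2, Assumption 2 holds with $\alpha=1$ and some $a,b,m_4$. By (S6),
$$E\|\widehat\Sigma-\Sigma\|^2_{\mathrm{HS}}\le(p+1)K^2/T\to0 .$$
With probability tending to one, $\widehat\Sigma\ge(a/2)\mathrm{Id}$, and then $\widehat\theta$ is the least squares estimator. So Theorem 3 bounds the estimation error by $O_P(1/n)$.

It remains to bound the error caused by the grid. By Step 1 of Section S.2, the conditional mean of $\xi_t$ is
$$a_0(t)\xi_0+\int_0^{zh}\rho_t(u)\,\xi_{-u}\,du,\qquad\int\|\rho_t\|_{L^2}^2\,(\lambda+\delta_h)(dt)<\infty .$$
Put $\delta=zh/p$, and let $\underline u$ be the largest grid point not exceeding $u$. Replacing $\xi_{-u}$ by $\xi_{-\underline u}$ produces an error with transfer function
$$-i\omega\int\widetilde\rho_t(u)e^{-i\omega u}\,du,\qquad\widetilde\rho_t(u)=\int_u^{\underline u+\delta}\rho_t .$$
We have $\|\widetilde\rho_t\|_{L^2}\le\delta\|\rho_t\|_{L^2}$ and $\omega^2f(\omega)\le b$. The variance of this error is therefore at most $2\pi b\,\delta^2\|\rho_t\|^2_{L^2}$. The best linear forecast from the grid does at least as well, and $\delta^2=O(1/n)$. ∎

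**Proof of Corollary 4.** Since $\operatorname{Var}\xi_0\le b\int f_0$, Theorem 3 gives $E\,d(\widehat\theta,\theta)^2\le B/T$. Under $\mathcal H_0$ we have $d(\widehat\theta,\Theta_0)\le d(\widehat\theta,\theta)$. In general, $d(\widehat\theta,\Theta_0)\ge d(\theta,\Theta_0)-d(\widehat\theta,\theta)$. Both claims follow from Markov's inequality. ∎

## References

Álvarez-Liébana, J., Bosq, D. and Ruiz-Medina, M. D. (2016). Consistency of the plug-in functional predictor of the Ornstein–Uhlenbeck process in Hilbert and Banach spaces. *Statist. Probab. Lett.* 117, 12–22.

Álvarez-Liébana, J., López-Pérez, A., González-Manteiga, W. and Febrero-Bande, M. (2022). A goodness-of-fit test for functional time series with applications to Ornstein–Uhlenbeck processes. arXiv:2206.12821.

Bosq, D. (1991). Modelization, nonparametric estimation and prediction for continuous time processes. In *Nonparametric Functional Estimation and Related Topics*, NATO ASI Series, 509–529.

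Bosq, D. (1996). Limit theorems for Banach-valued autoregressive processes. Applications to real continuous time processes. *Bull. Belg. Math. Soc.* 3.

Bosq, D. (2000). *Linear Processes in Function Spaces*. Springer.

Burns, J. A., Herdman, T. L. and Stech, H. W. (1983). Linear functional differential equations as semigroups on product spaces. *SIAM J. Math. Anal.* 14, 98–116.

Cui, Y., Dette, H. and Zhou, Z. (2026). Model specification test for stationary functional time series. arXiv:2609.27182.

Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7, 1–46.

Delfour, M. C. (1980). The largest class of hereditary systems defining a $C_0$ semigroup on the product space. *Canad. J. Math.* 32, 969–978.

Dym, H. and McKean, H. P. (1976). *Gaussian Processes, Function Theory, and the Inverse Spectral Problem*. Academic Press.

Espinasse, T., Gamboa, F. and Loubes, J.-M. (2010). Estimation error for blind Gaussian time series prediction. arXiv:1002.0152.

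Kokoszka, P. and Reimherr, M. (2013). Determining the order of the functional autoregressive model. *J. Time Series Anal.* 34, 116–129.

Levinson, N. and McKean, H. P. (1964). Weighted trigonometrical approximation on $R^1$ with application to the germ field of a stationary Gaussian noise. *Acta Math.* 112, 99–143.

Lundborg, A. R., Shah, R. D. and Peters, J. (2022). Conditional independence testing in Hilbert spaces with applications to functional data analysis. *J. R. Stat. Soc. B* 84, 1821–1850.

Mas, A. (2007). Weak convergence in the functional autoregressive model. *J. Multivariate Anal.* 98, 1231–1261.

Mas, A. and Pumo, B. (2009). Linear processes for functional data. arXiv:0901.2503.

Mas, A. and Roche, A. (2026). Minimax prediction in the functional autoregressive model. arXiv:2607.04823.

Pumo, B. (1998). Prediction of continuous time processes by $C[0,1]$-valued autoregressive process. *Stat. Inference Stoch. Process.* 1, 297–309.

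Reiß, M. (2002). Minimax rates for nonparametric drift estimation in affine stochastic delay differential equations. *Stat. Inference Stoch. Process.* 5, 131–152.
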